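\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\bSi}{\mathbf{\Sigma}}
\newcommand{\LbS}{\Lambda_{\bSi}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\vC}{\check{C}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}
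\newcommand{\Sh}{\mathit{Sh}}
\newcommand{\Perf}{\mathcal{P}\mathrm{erf}}
\renewcommand{\SS}{\mathit{SS}}
\newcommand{\ltrp}{\langle\Theta'\rangle}

\begin{document}

\title[A Short Proof of the CCC for Toric DM Stacks]{A Short Proof of the
Coherent-Constructible Correspondence for Toric Deligne-Mumford Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang, Liu, Treumann and Zaslow identified the monoidal dg category of
equivariant perfect complexes on a complete toric Deligne-Mumford stack with a
category of compactly supported constructible sheaves on a real vector space.
We prove their theorem by writing down the functor and its inverse on the level
of complexes. The functor pulls back a \v{C}ech complex along a rounding map.
The inverse forms the Rees module of the sections of a sheaf, filtered by their
supports. Essential surjectivity comes down to one application of the microlocal
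Morse lemma.
\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}
\label{sec:introduction}

The \emph{coherent-constructible correspondence} (CCC) of Fang, Liu, Treumann and
Zaslow describes equivariant coherent sheaves on a toric variety \cite{FLTZ1}, or
on a toric Deligne-Mumford (DM) stack \cite{FLTZ2}, in terms of polyhedral
sheaves on a real vector space. This paper gives a direct proof of the main
theorem of \cite{FLTZ2}, using only textbook facts about fans, graded modules
and sheaves.

\subsection{CCC for toric DM stacks}

Let $\cX$ be the toric DM stack of a stacky fan $\bSi=(N,\Si,\beta)$ \cite{BCS},
and let $\cT$ be its DM torus. The map $\beta$ marks vectors
$b_1,\ldots,b_r\in N_\bR$, one on each ray of the simplicial fan $\Si$. We write
$i\in\si$ for $b_i\in\si$, and put $x_i=\langle x,b_i\rangle$ for $x$ in the dual
space $M_\bR$. The conical Lagrangian of $\bSi$ is
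$$
\LbS=\bigcup_{\si\in\Si}\{x\mid x_i\in\bZ\text{ for all }i\in\si\}\times(-\si)
\ \subset\ M_\bR\times N_\bR=T^*M_\bR .
$$

\begin{theorem}[{\cite[Theorem 7.6]{FLTZ2}}]\label{thm:main}
If $\Si$ is complete, the CCC functor is a quasi-equivalence of monoidal dg
categories
$$
\kappa:\Perf_\cT(\cX)\stackrel{\sim}{\longrightarrow}\Sh_{cc}(M_\bR;\LbS),
$$
for the tensor product on the left and the convolution $\star$ on the right.
\end{theorem}

The fan need not be projective, and $N$ may have torsion. Equivariant homological
mirror symmetry follows as in \cite[Section 8]{FLTZ2}, by composing $\kappa$ with
the microlocalization equivalence of \cite{NZ,N}.

The proof rests on two formulas. The \v{C}ech complex $\vC(\cF)$ of an equivariant
sheaf is a complex of $\bZ^r$-graded modules over $S=\bC[z_1,\ldots,z_r]$, that is,
of sheaves on the poset $\bZ^r$. Let $q:M_\bR\to\bZ^r$ be the map
$q(x)_i=\lceil x_i\rceil-1$, and let $\omega$ be the dualizing complex of $M_\bR$.
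Then
\begin{equation}\label{eqn:kappa}
\kappa(\cF)=q^*\vC(\cF)\otimes\omega .
\end{equation}
In the other direction, a complex $F$ of soft sheaves has a Rees complex
\begin{equation}\label{eqn:rees}
E=\bigoplus_{a\in\bZ^r}
\Gamma_c\bigl(\{y\mid y_i<a_i+1\text{ for all }i\},F\bigr)\,z^a .
\end{equation}
If $F$ is constructible with compact support, $E$ defines a perfect complex
$\tE$ on $\cX$. The complexes $F\star\kappa(\cO)\cong F$ and $\kappa(\tE)$ are then
given by the same expression, except that in the second each $x_i$ is rounded up
to an integer. When $\SS(F)\subset\LbS$, the rounding does not change cohomology.

\subsection{Earlier work}

The proof in \cite{FLTZ2} reaches compact support through functoriality, the toric
Chow lemma, ample line bundles and a comparison of the dualities on the two
sides. For essential surjectivity it uses the generation theorem for shard
sheaves \cite[Theorem 5.2]{FLTZ1}, and then shows that the preimage is
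dualizable, hence perfect.

Later proofs also reach nonequivariant statements, which we do not treat.
Kuwagaki \cite{Ku} handles a wide class of toric stacks by proving a gluing
theorem for $\infty$-categories of sheaves; see also Vaintrob \cite{Va}.
Zhou \cite{Zh} starts from the embedding of \cite{FLTZ1} and proves generation
for smooth projective varieties, by deforming twisted polytope sheaves.
Bai and Hu \cite{BH} construct a symmetric monoidal equivalence over the sphere
spectrum, again for smooth projective fans. The shortest proof we know is
Shende's \cite{Sh}, which starts from the Cox construction. It relies on stop
removal, involutivity of singular supports, $1$-affineness, and the invariance of
sheaf categories under deformation of Weinstein pairs, and it does not address
compact supports or the monoidal structure. The proof below uses none of the
results in this paragraph or the previous one.

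It does borrow several ideas. The sheaves $\Theta$, $\Theta'$ and their
\v{C}ech complexes come from \cite{FLTZ1,FLTZ2}. The rounding map is Bondal's
\cite{Bo}, and it is viewed as a continuous map to a poset in \cite{FH,FS}.
Convolving a sheaf with a \v{C}ech resolution of the unit is the basis of the
gluing arguments in \cite{Ku,BH,KZ}. The closest precedent for \eqref{eqn:rees}
is Treumann's theorem \cite{Tr} that the Klyachko filtrations of a toric vector
bundle are Morse filtrations of its constructible sheaf. The principle behind
Lemma \ref{lem:round}, that a wall may be moved until it reaches an integer, also
drives \cite{Zh}. What we add is the inversion of \eqref{eqn:kappa} by
\eqref{eqn:rees} through an inclusion of subsheaves of a constant sheaf. This
produces the preimage globally and as a perfect complex, so that no generation,
gluing or duality theorem is needed. We also prove monoidality first, which
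reduces full faithfulness to the computation of one costalk.

\subsection{Example: the weighted projective line $\bP(2,1)$}

Take $N=\bZ$, $b_1=1$, $b_2=-2$. Then $\LbS$ consists of the zero section, the
negative covectors over $\bZ$ and the positive covectors over $\frac12\bZ$. Let
$F=\omega_{(0,1/2)}$ be the costandard sheaf of the interval $(0,\frac12)$. The open
set in \eqref{eqn:rees} meets this interval exactly when $a_1\geq0$ and
$a_2\geq-1$, so $E$ is quasi-isomorphic to $z_2^{-1}S$. Formula \eqref{eqn:kappa}
returns the complex
$$
\omega_{(0,\infty)}\oplus\omega_{(-\infty,1/2)}\longrightarrow\omega ,
$$
which resolves $F$. The skyscraper at $\frac12$ has the same Rees module. It is not
recovered, and indeed its singular support is not contained in $\LbS$.

\subsection{Outline}

Sections \ref{sec:notation} and \ref{sec:toric} collect standard material. In
Section \ref{sec:kappa} we show that \eqref{eqn:kappa} is a monoidal embedding. In
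Section \ref{sec:inverse} we show that \eqref{eqn:rees} inverts it.

\section{Notation and Conventions}
\label{sec:notation}

\subsection{Categories}

We work over $\bC$. As in \cite{FLTZ2}, categories of sheaves are dg categories of
bounded complexes, localized at the acyclic ones. A dg functor on complexes that
preserves acyclicity descends to these localizations. ``Generated'' means
generated under shifts, cones and quasi-isomorphisms. Multiple complexes are
totalized with the Koszul sign rule.

\subsection{Constructible and microlocal geometry}

Our reference is \cite{KS}. Inside the category $\Sh(M_\bR)$ of all sheaves,
$\Sh_{cc}(M_\bR;\Lambda)$ is the full triangulated subcategory of objects with
$\bR$-constructible, compactly supported cohomology and singular support in
$\Lambda$. For $A$ open or closed, $\bC_A$ is the constant sheaf on $A$ extended by
zero.

Convolution is $F\star G=Rv_!(F\boxtimes G)$, where $v$ is addition on $M_\bR$. Its
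unit is the skyscraper $\bC_0$. Soft sheaves are stable under $\boxtimes$ and
$v_!$, so on complexes of soft sheaves we compute $\star$ without
deriving.\footnote{A sheaf on a manifold is soft if and only if its $H^{>0}_c$
vanishes on every open set. For an exterior product of soft sheaves this holds on
products of open sets by K\"unneth, on finite unions of these by Mayer-Vietoris,
and on all open sets by a direct limit.}

Let $n=\dim M_\bR$. We represent $\omega\cong\bC_{M_\bR}[n]$ by the complex of
currents, with $k$-dimensional currents in degree $-k$. Its terms are
$C^\infty$-modules, so $G\otimes\omega$ is a complex of soft sheaves for every $G$.
Exterior product followed by direct image of currents is a strictly associative
map $\omega\star\omega\to\omega$. Put $\omega_A=\bC_A\otimes\omega$ for $A$ open. If
$A,B$ are open and convex, this map restricts to a quasi-isomorphism
\begin{equation}\label{eqn:convex}
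\omega_A\star\omega_B\stackrel{\sim}{\longrightarrow}\omega_{A+B}.
\end{equation}
Indeed, on stalk cohomology at $x$ it is integration over the open convex set
$A\cap(x-B)$, which is nonempty exactly when $x\in A+B$.

We use the microlocal Morse lemma in the following form. It is
\cite[Corollary 5.4.19]{KS}, which compares cohomology with supports in
$\{\varphi\leq0\}$ and in $\{\varphi\leq R\}$, followed by the direct limit
$R\to\infty$.

\begin{lemma}[microlocal Morse lemma]\label{lem:morse}
Let $F$ be a bounded complex of sheaves on a manifold $Y$, and let
$\varphi:Y\to[0,\infty)$ be a $C^1$ function that is proper on $\supp F$. Suppose
that $-d\varphi(y)\notin\SS(F)$ whenever $\varphi(y)>0$. Then
$H^*_{\{\varphi=0\}}(Y,F)\to H^*_c(Y,F)$ is bijective.
\end{lemma}

\section{Preliminaries on Toric DM Stacks}
\label{sec:toric}

From now on $\Si$ is complete, with maximal cones $\si_1,\ldots,\si_w$.

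\subsection{Stacky fans}

For $\si\in\Si$, $a\in\bZ^r$ and $J\subset\{1,\ldots,r\}$, define
\begin{align*}
A(\si,a)&=\{x\in M_\bR\mid x_i>a_i\text{ for all }i\in\si\},\\
Z_J&=\bigcup_{k=1}^w\conv\{b_i\mid i\in\si_k,\ i\in J\}\ \subset\ N_\bR .
\end{align*}

\begin{lemma}\label{lem:fan}
\begin{enumerate}
\item[(a)] $A(\si,a)+A(\tau,c)=A(\si\cap\tau,a+c)$.
\item[(b)] If some nonzero $m\in M_\bR$ has $m_i\leq0$ for $i\in J$ and
$m_i\geq0$ for $i\notin J$, then $Z_J$ is contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The inclusion $\subset$ is clear. Let $y\in A(\si\cap\tau,a+c)$. Since
$\si\cap\tau$ is simplicial, there is an $x$ with $a_i<x_i<y_i-c_i$ for all
$i\in\si\cap\tau$. The separation lemma \cite[Lemma 1.2.13]{CLS} gives an
$m\in M_\bR$ that is zero on $\si\cap\tau$, positive on $\si\setminus\tau$ and
negative on $\tau\setminus\si$. For large $R$ we have $x+Rm\in A(\si,a)$ and
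$y-x-Rm\in A(\tau,c)$.

(b) Let $H=\{\xi\in N_\bR\mid\langle m,\xi\rangle<0\}$ and
$Z'=\bR_{>0}\cdot Z_J\cong\bR_{>0}\times Z_J$. As $Z'\subset\overline H$, the set
$H\cup Z'$ is star-shaped about any point of $H$. Each $\xi\in N_\bR$ is uniquely
a nonnegative combination $\sum\lambda_ib_i$ involving only vectors from one cone,
and the $\lambda_i$ are continuous in $\xi$. The homotopy
$\xi\mapsto\xi-t\sum_{i\notin J}\lambda_ib_i$, $0\leq t\leq1$, fixes $Z'$ and does
not increase $\langle m,\xi\rangle$. It is therefore a deformation retraction of
$H\cup Z'$ onto $Z'$.
\end{proof}

\subsection{Equivariant sheaves and graded modules}

Grade $S=\bC[z_1,\ldots,z_r]$ by $\deg z^a=a\in\bZ^r$. All modules will be graded.
Put
$$
S_\si=S[z_i^{-1}\mid i\notin\si],\qquad U_\si=\Spec S_\si,\qquad
U=\bigcup_{\si\in\Si}U_\si\subset\bC^r .
$$
The stack $\cX$ is a quotient of $U$. By definition \cite[Section 2.3.3]{FLTZ2},
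its category $\cQ_\cT(\cX)$ of equivariant quasicoherent sheaves is that of
$(\bC^*)^r$-equivariant quasicoherent sheaves on $U$, and $\Perf_\cT(\cX)$ consists of
the objects quasi-isomorphic to bounded complexes of equivariant vector bundles.
In particular the torsion of $N$ plays no role.

An equivariant sheaf $\cF$ gives modules $\cF_\si=\Gamma(U_\si,\cF)$, and
$\cF\mapsto\cF_\si$ is exact. An $S$-module $E$ gives an equivariant sheaf $\tE$
with $\tE_\si=E\otimes_SS_\si$. Let $\cL_a$ be the line bundle given by $z^aS$.

\begin{lemma}\label{lem:syzygy}
If $E$ is a bounded complex of $S$-modules with finitely generated cohomology,
then $\tE$ is perfect. The line bundles $\cL_a$ generate $\Perf_\cT(\cX)$.
\end{lemma}

\begin{proof}
By Hilbert's syzygy theorem, $E$ is quasi-isomorphic to a bounded complex of
finite sums of modules $z^aS$. It remains to see that an equivariant vector
bundle $\cF$ comes from a finitely generated module. Since $U$ is quasi-affine,
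each $\cF_\si$ is a localization of $\Gamma(U,\cF)$. So finitely many homogeneous
global sections generate all the $\cF_\si$, and the submodule $E$ that they span
has $\tE=\cF$.
\end{proof}

The \v{C}ech complex of $\cF$ is the complex of $S$-modules
$$
\vC(\cF)=\Bigl(\bigoplus_{k}\cF_{\si_k}\to\bigoplus_{k<l}\cF_{\si_k\cap\si_l}
\to\cdots\Bigr),
$$
starting in degree $0$. It is exact in $\cF$, and it carries the usual associative
cup product $\vC(\cF)\otimes_S\vC(\cG)\to\vC(\cF\otimes\cG)$.

Let $\Theta'(\si,a)$ be the flat sheaf given by $z^aS_\si$. It is the direct image
of $\cL_a|_{U_\si}$. Since $U_\si$ is affine, the augmentation
$z^aS_\si\to\vC(\Theta'(\si,a))$ is a quasi-isomorphism. Let
$\ltrp\subset\cQ_\cT(\cX)$ be the subcategory generated by these sheaves. It is stable
under $\cL_a\otimes-$. It contains each $\cL_a$, by the \v{C}ech resolution, and hence
all of $\Perf_\cT(\cX)$.

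\section{From Quasicoherent Sheaves to Constructible Sheaves}
\label{sec:kappa}

\subsection{The functor $\kappa$}

Give $\bZ^r$ the topology whose open sets are the upward closed subsets. An
$S$-module $E$ is then a sheaf on $\bZ^r$ with stalks $E_a$. The map
$q(x)_i=\lceil x_i\rceil-1$ is continuous, because $q(x)_i\geq a_i$ if and only if
$x_i>a_i$. So we have an exact functor $q^*$ with $(q^*E)_x=E_{q(x)}$. Each
$e\in E_a$ defines a section $x\mapsto z^{q(x)-a}e$ of $q^*E$ over the open set
$\{q\geq a\}$, and every germ arises in this way. Note that
$q^*(z^aS_\si)=\bC_{A(\si,a)}$.

\begin{definition}
The dg functor $\kappa:\cQ_\cT(\cX)\to\Sh(M_\bR)$ is
$\kappa(\cF)=q^*\vC(\cF)\otimes\omega$.
\end{definition}

Put $\Theta(\si,a)=\omega_{A(\si,a)}$. The augmentations give quasi-isomorphisms
\begin{equation}\label{eqn:theta}
\Theta(\si,a)\stackrel{\sim}{\longrightarrow}\kappa(\Theta'(\si,a))
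\end{equation}
that commute strictly with the maps induced by inclusions
$z^aS_\si\subset z^cS_\tau$. This is the defining property of the functor
$\kappa_\bSi$ in \cite[Section 5.4]{FLTZ2}, where $(a_i)_{i\in\si}$ is written as a
character $\chi\in M_\si$. Thus $\kappa$ is the functor of Theorem \ref{thm:main}.

\subsection{Coherent-constructible dictionary---tensor products}

We have $q(x)+q(y)\leq q(x+y)$. For modules $E,E'$, multiplication by
$z^{q(x+y)-q(x)-q(y)}$ therefore gives maps
$E_{q(x)}\otimes E'_{q(y)}\to(E\otimes_SE')_{q(x+y)}$. They carry the product of the
sections defined by $e$ and $e'$ to the pullback of the section defined by
$e\otimes e'$, so they form a map of sheaves
$$
q^*E\boxtimes q^*E'\longrightarrow v^*q^*(E\otimes_SE').
$$
Combining it with the cup product, the projection formula for $v_!$ and the
convolution of currents, we get a natural map of complexes
$$
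\mu:\kappa(\cF)\star\kappa(\cG)\longrightarrow
q^*\vC(\cF\otimes\cG)\otimes(\omega\star\omega)\longrightarrow\kappa(\cF\otimes\cG).
$$
It is strictly associative, since each of the three products is.

\begin{proposition}\label{prop:tensor}
If $\cF,\cG\in\ltrp$ and $\cF$ has flat terms, then $\mu$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
First let $\cF=\Theta'(\si,a)$ and $\cG=\Theta'(\tau,c)$, so that
$\cF\otimes\cG=\Theta'(\si\cap\tau,a+c)$. The augmentations respect products. Hence
\eqref{eqn:theta} and Lemma \ref{lem:fan}(a) identify $\mu$ with the
quasi-isomorphism \eqref{eqn:convex}. When one argument is fixed and flat, $\mu$ is
a morphism of triangulated functors of the other. So we may pass first to
arbitrary $\cF\in\ltrp$, and then, for flat $\cF$, to arbitrary $\cG\in\ltrp$.
\end{proof}

\subsection{Coherent-constructible dictionary---line bundles}

The stalks of $\kappa(\cL_a)$ are weight spaces in the cohomology of $\cL_a$, and
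we compute them in the classical way (cf.\ \cite[Theorem 9.1.3]{CLS}).

\begin{proposition}\label{prop:line}
We have $\kappa(\cO)\cong\bC_0$, and $\kappa$ carries $\Perf_\cT(\cX)$ into
$\Sh_{cc}(M_\bR;\LbS)$.
\end{proposition}

\begin{proof}
Fix $a$ and $x$, and let $J=\{i\mid x_i\leq a_i\}$. Cover $Z_J$ by the $w$ simplices
in its definition, some of which may be empty. The simplices numbered
$k_0,\ldots,k_p$ have empty intersection exactly when
$x\in A(\si_{k_0}\cap\cdots\cap\si_{k_p},a)$, and otherwise they meet in a simplex. So
the stalk of $q^*\vC(\cL_a)$ at $x$ is the cochain complex of the full simplex on
$\{1,\ldots,w\}$ relative to the nerve of this cover. Therefore
$$
H^p\bigl(q^*\vC(\cL_a)\bigr)_x\cong\widetilde H^{p-1}(Z_J),
\qquad\text{where }\widetilde H^{-1}(\emptyset)=\bC .
$$

Let $a=0$. At $x\neq0$ the stalk is acyclic, by Lemma \ref{lem:fan}(b) with $m=x$. At
$x=0$ the space $Z_J$ is an $(n-1)$-sphere. Hence $\kappa(\cO)\cong\bC_0$.

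For general $a$, suppose that the points $x$ with a given $J$ form an unbounded
set. A limit $m$ of $x/|x|$, as $x\to\infty$ in this set, satisfies the hypothesis
of Lemma \ref{lem:fan}(b), so the stalks at these points are acyclic. There are
finitely many $J$, so $\kappa(\cL_a)$ has compact support.

Finally, $\kappa(\cL_a)$ is built from finitely many sheaves $\bC_{A(\si,a)}$. In
linear coordinates extending $(x_i)_{i\in\si}$, such a sheaf is an exterior product
of the sheaves $\bC_{(a_i,\infty)}$ and a constant sheaf. So it is constructible.
By \cite[Proposition 5.4.1]{KS} its singular support lies in the product of those
of the factors. The covectors at $x$ in this product are of the form
$-\sum\lambda_ib_i$, with $\lambda_i\geq0$ and the sum taken over those $i\in\si$ with
$x_i=a_i$. They lie in $\LbS$. We conclude by Lemma \ref{lem:syzygy}.
\end{proof}

\subsection{Coherent-constructible dictionary---morphisms}

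\begin{proposition}\label{prop:faithful}
For $\cF\in\Perf_\cT(\cX)$ and $\cG\in\ltrp$, the map
$\Ext^*(\cF,\cG)\to\Ext^*(\kappa\cF,\kappa\cG)$ is bijective.
\end{proposition}

\begin{proof}
We may assume $\cF=\cL_c$. By Propositions \ref{prop:tensor} and \ref{prop:line},
$\kappa(\cL_{-c})$ is inverse to $\kappa(\cL_c)$ under convolution, and on $\ltrp$ the
functor $\kappa$ intertwines the autoequivalences $\cL_{-c}\otimes-$ and
$\kappa(\cL_{-c})\star-$. So we may assume $\cF=\cO$, and then $\cG=\Theta'(\si,a)$.

Restriction to $U_\si$ and direct image from $U_\si$ are exact adjoint functors, so
$\Ext^*(\cO,\cG)$ is the weight $0$ part of $z^aS_\si$. On the other side,
$\Ext^*(\bC_0,\Theta(\si,a))$ is the costalk of $\Theta(\si,a)$ at $0$. It is dual to
the stalk of the Verdier dual sheaf, which is the constant sheaf on the closure of
$A(\si,a)$. Thus both sides are $\bC$, in degree $0$, if $a_i\leq0$ for all
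$i\in\si$, and both vanish otherwise.

In the first case, the generator $f:\cO\to\cG$ becomes an isomorphism after
tensoring with $\Theta'(\{0\},0)$. By Proposition \ref{prop:tensor},
$\omega\star\kappa(f)$ is then an isomorphism with source $\omega\star\bC_0\neq0$. Hence
$\kappa(f)\neq0$.
\end{proof}

\section{From Compactly Supported Sheaves to Perfect Complexes}
\label{sec:inverse}

Fix $F\in\Sh_{cc}(M_\bR;\LbS)$. We represent it by a bounded complex of soft sheaves
supported on the compact set $K=\supp F$, by resolving $F|_K$ and extending by
zero. Let $V=\Gamma(M_\bR,F)$. For $W$ open, $\Gamma_c(W,F)$ is the subcomplex of $V$
formed by the sections with support in $W$, and it computes $H^*_c(W,F)$.

\subsection{Rounding}

For $\si\in\Si$ and $t\in\bR^r$, put $\lceil t\rceil=(\lceil t_i\rceil)_i$ and
$$
W_\si(t)=\{y\in M_\bR\mid y_i<t_i\text{ for all }i\in\si\}.
$$
The next lemma is the only place where we use the singular support of $F$.

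\begin{lemma}\label{lem:round}
The inclusion $\Gamma_c(W_\si(t),F)\subset\Gamma_c(W_\si(\lceil t\rceil),F)$ is a
quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $c=\lceil t\rceil$, and choose $s\in\bR^r$ with $c_i-1<s_i<t_i$ for all $i$. On
$Y=W_\si(c)$ consider the $C^1$ function
$$
\varphi(y)=\sum_{i\in\si}\frac{\max(y_i-s_i,0)^2}{c_i-y_i}.
$$
It tends to infinity at the boundary of $Y$, so it is proper on $K\cap Y$. We have
$d\varphi(y)=\sum_{i\in\si}\lambda_ib_i$ with $\lambda_i\geq0$, and $\lambda_i>0$ exactly
when $s_i<y_i<c_i$.

Suppose $\varphi(y)>0$. Then some $\lambda_i$ is positive, and for this $i$ the
number $y_i$ is not an integer. A cone $\tau\in\Si$ containing $d\varphi(y)$ meets
$\si$ in a face, so it contains $b_i$. It follows that $(y,-d\varphi(y))\notin\LbS$.
By Lemma \ref{lem:morse}, the map
$$
H^*_{\{y_i\leq s_i\text{ for all }i\in\si\}}(Y,F)\longrightarrow H^*_c(Y,F)
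$$
is bijective. As $s$ increases to $t$, the compact sets
$K\cap\{y_i\leq s_i\text{ for all }i\in\si\}$ are cofinal among the compact subsets of
$K\cap W_\si(t)$. So the direct limit of the left side is $H^*_c(W_\si(t),F)$.
\end{proof}

\subsection{The Rees complex}

Let $E\subset V\otimes\bC[z_1^{\pm1},\ldots,z_r^{\pm1}]$ be the complex of $S$-modules
defined by \eqref{eqn:rees}.

\begin{proposition}\label{prop:inverse}
The complex $\tE$ is perfect, and $\kappa(\tE)\cong F$.
\end{proposition}

\begin{proof}
Choose an integer $R$ with $|y_i|<R$ for all $y\in K$ and all $i$. Then $E_a=0$ if
some $a_i<-R$, and multiplication by $z_i$ maps $E_a$ bijectively onto the next
graded piece if $a_i\geq R$. So $H^*(E)$ is generated by the spaces $H^*(E_a)$ with
$a\in[-R,R]^r$. Each of these is the compactly supported cohomology of a
constructible complex on a bounded open polyhedron, hence finite-dimensional. By
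Lemma \ref{lem:syzygy}, $\tE$ is perfect.

For each $\si\in\Si$ we now compare two subcomplexes of the constant complex of
sheaves $\underline V$ on $M_\bR$. We identify $x\in M_\bR$ with $(x_i)\in\bR^r$.

The first is $v_!(F\boxtimes\bC_{A(\si,0)})\subset
v_!(F\boxtimes\bC_{M_\bR})=\underline V$. On the fiber $\{(y,x-y)\}$ of $v$, the complex
$F\boxtimes\bC_{A(\si,0)}$ is the extension by zero of $F|_{W_\si(x)}$, whose terms are
soft. So this subcomplex represents $F\star\bC_{A(\si,0)}=F\star q^*S_\si$, and
$$
(F\star q^*S_\si)_x=\Gamma_c(W_\si(x),F)\subset V .
$$
The second is $q^*\tE_\si\subset q^*\tE_{\{0\}}=\underline V$. Inverting $z_i$ removes
the $i$th inequality from \eqref{eqn:rees}, and $q(x)_i+1=\lceil x_i\rceil$. So
$$
(q^*\tE_\si)_x=\Gamma_c(W_\si(\lceil x\rceil),F)\subset V .
$$

Thus the first subcomplex is contained in the second, and the inclusion is a
quasi-isomorphism by Lemma \ref{lem:round}. On both sides, passing from $\si$ to a
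face is again an inclusion inside $\underline V$. These quasi-isomorphisms therefore
commute with the \v{C}ech differentials, and give a quasi-isomorphism
$$
F\star q^*\vC(\cO)\stackrel{\sim}{\longrightarrow}q^*\vC(\tE).
$$
Shifting by $n$ and using Proposition \ref{prop:line}, we obtain
$F\cong F\star\kappa(\cO)\cong\kappa(\tE)$.
\end{proof}

\subsection{The correspondence}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The functor $\kappa$ maps $\Perf_\cT(\cX)$ to $\Sh_{cc}(M_\bR;\LbS)$ by Proposition
\ref{prop:line}. It is a quasi-equivalence by Propositions \ref{prop:faithful} and
\ref{prop:inverse}. On bounded complexes of vector bundles, $\mu$ is a natural and
strictly associative quasi-isomorphism
$\kappa(\cF)\star\kappa(\cG)\to\kappa(\cF\otimes\cG)$, by Proposition \ref{prop:tensor}.
In particular $\Sh_{cc}(M_\bR;\LbS)$ is closed under convolution.

It remains to match the units. In the derived category, rescale the isomorphism
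$\epsilon:\bC_0\to\kappa(\cO)$ so that $\mu\circ(\epsilon\star\epsilon)=\epsilon$. By
associativity, the automorphisms $\mu\circ(\epsilon\star1)$ and
$\mu\circ(1\star\epsilon)$ of $\kappa(\cF)$ are then idempotent, so both are the
identity.\footnote{No higher homotopies have to be supplied for the unit. A
nonunital monoidal functor that preserves the unit object up to isomorphism is
coherently unital in an essentially unique way \cite[Section 5.4.3]{Lu}.}
\end{proof}

\end{document}
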